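\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\vcdim}{VC-dim}
\DeclareMathOperator{\Ldim}{Ldim}
\DeclareMathOperator{\RTD}{RTD}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Teaching, compression, and the Littlestone dimension]{Teaching
  and sample compression at polylogarithmic cost in the Littlestone
  dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Two long-standing questions ask whether $O(d)$ examples suffice to
  teach, and to compress, every concept class of VC dimension $d$. We
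  answer both up to factors that are polylogarithmic in the
  Littlestone dimension $L$, where the known dependence on $L$ was
  linear. Let $\ell=\log(2L/d)$. Our first result is that the
  recursive teaching dimension is $O(d\ell)$. For maximum classes on
  $n$ points this gives $O(d\log\log(4n/d))$, which answers a question
  of Chalopin, Chepoi, Moran, and Warmuth up to a doubly logarithmic
  factor.

  Our second result is a sample compression scheme with $O(d\ell^3)$
  examples and $O(d\ell^3\log 2\ell)$ additional bits. It extends to
  samples that are not realizable but are classified with a margin by
  a weighted vote of concepts. We do not remove the dependence on $L$.
  Thus neither question is settled, and the best bounds in terms of $d$
  alone, which are roughly quadratic, are not improved.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

By the Sauer-Shelah-Perles Lemma~\cite{Sauer,Shelah,VaCh}, a class
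$C\subseteq\{0,1\}^n$ of VC dimension $d$ has at most
$\binom{n}{\le d}$ concepts. This is also the number of ways to choose
at most $d$ coordinates, which suggests that about $d$ examples should
suffice to describe a concept. The \emph{sample compression
  conjecture}~\cite{LiWa,FlWa} is one formal version of this idea. It
asserts that the labels of any realizable sample can be recovered from
$O(d)$ of its examples. Another version, due to Simon and
Zilles~\cite{SiZi}, asks whether the \emph{recursive teaching
  dimension} $\RTD(C)$ is $O(d)$, i.e., whether every subclass of $C$
has a concept that is singled out by $O(d)$ examples.

Compression to $d$ examples is possible for \emph{maximum} classes,
which attain the Sauer-Shelah-Perles bound~\cite{FlWa}, and more
generally for ample classes~\cite{MoWa}. Chalopin, Chepoi, Moran, and
Warmuth~\cite{CCMW} showed that for maximum classes even the labels can
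be dropped. They also exhibited a maximum class of VC dimension $3$
with $\RTD\ge 4$, and asked whether $\RTD=O(d)$ holds for maximum
classes. For arbitrary classes, the first bounds in terms of $d$ alone
were exponential~\cite{MoYe,ChChTa}. The current ones are
$\RTD(C)=O(d^2)$, due to Hu, Wu, Li, and Wang~\cite{HWLW}, and
compression of size $O(d^2\log^2 d)$, due to Cai et al.~\cite{Cai}.

Both quantities are also at most the \emph{Littlestone dimension} $L$,
the optimal mistake bound in online learning~\cite{Li,FlWa,DoFaSiZi}.
One has $d\le L\le\log\lvert C\rvert$, and $L$ is finite for many
infinite classes. We show that the ratio $L/d$ need only be paid for
polylogarithmically. Below, $\log$ is the binary logarithm and
$\ell=\log(2L/d)$.

\subsection{Main Results}

\subsubsection{Recursive Teaching.}
Theorem~\ref{t:teaching} states that $\RTD(C)=O(d\ell)$. In
particular, every class on $n$ points, and so every maximum class,
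satisfies $\RTD(C)=O(d\log\log(4n/d))$ (Corollary~\ref{c:teaching}).
This is $O(d\log d)$ whenever $\log n$ is polynomial in $d$. It follows
that a negative answer to the question of~\cite{CCMW} would require
classes whose domains are doubly exponential in the ratio $\RTD/d$.

\subsubsection{Sample Compression.}
Theorem~\ref{t:compression} gives a compression scheme with
$O(d\ell^3)$ examples and $O(d\ell^3\log 2\ell)$ bits, on an arbitrary
domain. Hence the sample compression conjecture holds up to
polylogarithmic factors for every class whose Littlestone dimension is
at most quasi-polynomial in its VC dimension. The scheme does not need
the sample to be realizable. It suffices that some weighted vote of
concepts classifies the sample with margin $\gamma$, and the number of
examples then grows by roughly $1/\gamma^2$.

\subsubsection{Limitations.}
These results fall short of both linear bounds, because $L$ is not
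bounded in terms of $d$. Theorem~\ref{t:teaching} improves
on~\cite{HWLW} only when $\ell=o(d)$, and Theorem~\ref{t:compression}
improves on~\cite{Cai} only when $\ell$ is smaller than roughly
$d^{1/3}$. Moreover, our reconstructor may output a function outside
$C$. For schemes that always output a concept of $C$, the known general
bound is Chernikov's $2^{O(d)}$~\cite{Chernikov}.

\subsubsection{Relation to Previous Works.}
Both proofs use a \emph{volume} of subclasses. It is almost additive
when a class is split by a point, and its logarithm is $O(L)$. We show
that few examples reduce by a constant factor either the logarithm of
the volume (for teaching) or the amount by which the sample can still
decrease it (for compression). The following works are the closest to
ours.
\begin{itemize}
\item Moran, Shpilka, Wigderson, and Yehudayoff~\cite{MSWY} obtained
  teaching sets and compression schemes with
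  $O(d2^d\log\log\lvert C\rvert)$ examples. The plan of repeatedly
  shrinking a logarithm by a constant factor goes back to them. Our
  bounds avoid the factor $2^d$ and replace $\log\lvert C\rvert$ by
  $L/d$.
\item The volume is in the spirit of the binomial weights
  of~\cite{CFHW}, the expert covers of~\cite{BPS}, and the weighted
  Littlestone dimension of~\cite{FHMM}. Lemma~\ref{l:light} is the usual
  analysis of the weighted majority algorithm~\cite{LiWa94}, applied to
  the volume.
\item The use of $\varepsilon$-approximations to sparsify an optimal
  weighting is due, in this context, to Moran and
  Yehudayoff~\cite{MoYe}. From Cai et al.~\cite{Cai} we take the idea of
  raising the tolerated error slightly in each round in order to bound
  the mass of an optimal weighting. Our saturated weightings are a soft
  analogue of the irreducible classes of~\cite{GGKM}.
\end{itemize}

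\subsection{Organization.}
Section~\ref{s:prel} fixes the terminology. Section~\ref{s:volume}
introduces the volume. Section~\ref{s:teaching} proves the bound on the
recursive teaching dimension, and Section~\ref{s:compression}
constructs the compression scheme.

\section{Preliminaries}\label{s:prel}

A \emph{concept class} is a set $C$ of functions $c:U\to\{0,1\}$,
called \emph{concepts}. The \emph{domain} $U$ may be infinite, and we
fix a linear order on it. A finite set $Y\subseteq U$ is
\emph{shattered} if every function $Y\to\{0,1\}$ extends to a concept,
and $\vcdim(C)$ is the largest size of a shattered set.

An \emph{example} is a pair $(x,y)\in U\times\{0,1\}$, and a function
$c$ \emph{errs} on it if $c(x)\ne y$. A \emph{sample} is a finite set
$s$ of examples with distinct first coordinates. We denote by $C[s]$
the class of concepts that err on no example of $s$, and we write
$C[x,y]$ for $C[\{(x,y)\}]$. The sample $s$ is \emph{realizable} if
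$C[s]\ne\varnothing$. For $0<\gamma\le 1/2$, it has \emph{margin
  $\gamma$} if for every probability distribution on $s$ some concept
errs with probability at most $1/2-\gamma$. Realizable samples have
margin $1/2$. More generally, by averaging, $s$ has margin $\gamma$
whenever some finite weighted vote of concepts puts weight at least
$1/2+\gamma$ on the correct label of each example of $s$.

A sample $s$ is a \emph{teaching set} of $c$ in $C$ if $C[s]=\{c\}$.
The \emph{recursive teaching dimension} $\RTD(C)$ is the least $k$ such
that every nonempty subclass $A\subseteq C$ has a concept with a
teaching set of size at most $k$ in $A$. For finite classes this agrees
with the original definition by teaching plans~\cite{ZLHZ,DoFaSiZi}.

A \emph{compression scheme with $k$ examples and $b$ bits} for a family
of samples consists of two maps. The \emph{compressor} sends each
sample $s$ of the family to a pair $(s',w)$, where $s'\subseteq s$,
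$\lvert s'\rvert\le k$, and $w\in\{0,1\}^b$. The \emph{reconstructor}
sends $(s',w)$ to a function $U\to\{0,1\}$ that errs on no example of
$s$.

A \emph{mistake tree} for $C$ is a finite rooted tree, possibly a
single leaf, with the following structure. Each inner node carries a
point $x\in U$ and has two outgoing edges, which carry the examples
$(x,0)$ and $(x,1)$. Each leaf $v$ carries a concept $c_v\in C$ that
errs on no example of the branch leading to $v$. Note that no point
occurs twice on a branch. The tree is \emph{perfect} if all leaves have
the same depth, and the \emph{Littlestone dimension} $\Ldim(C)$ is the
largest depth of a perfect mistake tree. For nonempty $C$ we have
$\vcdim(C)\le\Ldim(C)\le\log\lvert C\rvert$. If $\Ldim(C)$ is finite
and both $C[x,0]$ and $C[x,1]$ are nonempty, then at least one of them
has Littlestone dimension smaller than $\Ldim(C)$, since otherwise two
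perfect trees could be joined under $x$.

The only substantial external result that we use is the following.

\begin{theorem}[\cite{VaCh,Tal,LLS}]\label{t:approx}
  There is an absolute constant $K\ge1$ with the following property.
  Let $\mathcal E$ be a family of subsets of a finite set $Z$ with VC
  dimension at most $d$, where $d\ge1$. Let $p$ be a probability
  distribution on $Z$, let $0<\eta<1$, and let $N\ge Kd/\eta^2$ be an
  integer. Then there exist $z_1,\ldots,z_N\in Z$ such that
  \begin{equation*}
    \Bigl\lvert \tfrac1N\lvert\{i: z_i\in E\}\rvert-p(E)\Bigr\rvert\le\eta
    \qquad\text{for all }E\in\mathcal E.
  \end{equation*}
\end{theorem}

We will apply it to the \emph{error sets}
$E_c=\{(x,y)\in s: c(x)\ne y\}$, $c\in C$, of a sample $s$. They are
obtained from a restriction of $C$ by complementing some coordinates,
so their VC dimension is at most $\vcdim(C)$.

\section{Volumes of Concept Classes}\label{s:volume}

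In this section, we define the volume and show that it behaves almost
like a measure. Fix $0<\gamma\le1/2$ and set $\theta=e^{-\gamma^2/8}$.

A \emph{weighting} is a finitely supported function $\lambda$ from
examples to $[0,\infty)$. Its \emph{mass} $\lvert\lambda\rvert$ is the
sum of its values. The \emph{loss} $\lambda(c)$ of a concept $c$ is the
total weight of the examples on which $c$ errs. We identify a multiset
of examples with the weighting given by its multiplicities, and we write
$\mathbf 1_{x,y}$ for the weighting with a single unit weight on
$(x,y)$. The \emph{value} of a mistake tree is
\begin{equation*}
  \sum_{v\text{ leaf}}\theta^{\operatorname{depth}(v)}\,e^{-\lambda(c_v)}.
\end{equation*}
The \emph{volume} $\vol_\lambda(A)$ of a class $A$ is the supremum of
the values of the mistake trees for $A$, and
$\vol_\lambda(\varnothing)=0$.

\begin{lemma}\label{l:volume}
  Let $A$ be a nonempty class of finite Littlestone dimension and let
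  $\lambda,\lambda'$ be weightings. Then:
  \begin{enumerate}[(i)]
  \item $\vol_\lambda(A)\ge e^{-\lambda(c)}$ for every $c\in A$.
  \item If $\lambda'(c)\ge\lambda(c)-a$ for all $c\in A$, then
    $\vol_{\lambda'}(A)\le e^{a}\vol_\lambda(A)$.
  \item If $A\subseteq A'\cup A''$, then
    $\vol_\lambda(A)\le\vol_\lambda(A')+\vol_\lambda(A'')$. In
    particular, the volume is monotone under inclusion.
  \item
    $\theta\bigl(\vol_\lambda(A[x,0])+\vol_\lambda(A[x,1])\bigr)\le\vol_\lambda(A)$
    for every $x\in U$.
  \item $\vol_\lambda(A)\le(8/\gamma^2)^{\Ldim(A)}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Item (i) follows from the tree with a single leaf, and Item (ii) holds
  leaf by leaf.

  \smallskip\noindent Item (iii): Take a mistake tree for $A$ and
  consider the leaves that carry concepts of $A'$. If there are any,
  keep only the branches leading to them and suppress every node that is
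  left with one child. The result is a mistake tree for $A'$ in which no
  leaf is deeper than before. As $\theta<1$, these leaves contribute at
  most $\vol_\lambda(A')$ to the value of the original tree. The other
  leaves carry concepts of $A''$, and for the same reason they
  contribute at most $\vol_\lambda(A'')$.

  \smallskip\noindent Item (iv): If one of the two subclasses is empty,
  then the other is $A$ and there is nothing to prove. Otherwise, any
  mistake trees for $A[x,0]$ and $A[x,1]$ can be joined under a root
  carrying $x$. This gives a mistake tree for $A$ and increases each
  depth by one.

  \smallskip\noindent Item (v): Let $\rho=8/\gamma^2$, so that $\rho>1$
  and $\theta(1+1/\rho)\le1$. We show by induction on the number of nodes
  that, for every class $A$, a mistake tree for $A$ has value at most
  $\rho^{D}$, where $D=\Ldim(A)$. A single leaf has value at most $1$.
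  Otherwise, let $x$ be the point at the root. The two subtrees are
  mistake trees for $A[x,0]$ and $A[x,1]$. Both classes have Littlestone
  dimension at most $D$, and one of them at most $D-1$. Hence the value
  is at most $\theta(\rho^D+\rho^{D-1})\le\rho^D$.
\end{proof}

Call an example $(x,y)$ \emph{light} for $(A,\lambda)$ if
$\vol_\lambda(A[x,y])\le\vol_\lambda(A[x,1-y])$. For every $x$, at
least one of $(x,0)$ and $(x,1)$ is light. Putting weight $\gamma$ on a
light example decreases the logarithm of the volume by almost
$\gamma/2$:

\begin{lemma}\label{l:light}
  If $(x,y)$ is light for $(A,\lambda)$ and
  $\lambda'=\lambda+\gamma\mathbf 1_{x,y}$, then
  \begin{equation*}
    \vol_{\lambda'}(A)\le e^{-\gamma/2+\gamma^2/4}\,\vol_\lambda(A).
  \end{equation*}
\end{lemma}

\begin{proof}
  Let $a=\vol_\lambda(A[x,y])$ and $b=\vol_\lambda(A[x,1-y])$, so
  $a\le b$. Passing from $\lambda$ to $\lambda'$ does not change the
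  losses on $A[x,y]$ and increases those on $A[x,1-y]$ by $\gamma$. By
  Lemma~\ref{l:volume}(iii) and (iv),
  \begin{equation*}
    \vol_{\lambda'}(A)\le a+e^{-\gamma}b\le\frac{1+e^{-\gamma}}{2}\,(a+b)
    \le\frac{1+e^{-\gamma}}{2\theta}\,\vol_\lambda(A).
  \end{equation*}
  Finally,
  $(1+e^{-\gamma})/2=e^{-\gamma/2}\cosh(\gamma/2)\le
  e^{-\gamma/2+\gamma^2/8}$ and $1/\theta=e^{\gamma^2/8}$.
\end{proof}

\section{Teaching Sets}\label{s:teaching}

In this section, we prove our first main result.

\begin{theorem}\label{t:teaching}
  Let $1\le d\le L$ be integers and let $C$ be a class with
  $\vcdim(C)\le d$ and $\Ldim(C)\le L$. Then
  $\RTD(C)=O(d\log(2L/d))$.
\end{theorem}

Throughout the section we take $\gamma=1/2$ and write
$\Psi(A)=\ln\vol_0(A)$, where $0$ is the zero weighting. By
Lemma~\ref{l:volume}(i) and (v), every nonempty $A\subseteq C$
satisfies
\begin{equation}\label{eq:range}
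  0\le\Psi(A)\le\Ldim(A)\ln32 .
\end{equation}
The theorem rests on the fact that $O(d)$ examples decrease $\Psi$ by a
constant \emph{factor}.

\begin{proposition}\label{p:shrink}
  For every nonempty $A\subseteq C$ there is a sample $s$ with
  $\lvert s\rvert\le\lceil64Kd\rceil$ such that $A[s]\ne\varnothing$
  and $\Psi(A[s])\le\frac{27}{28}\Psi(A)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:teaching}]
  Let $A\subseteq C$ be nonempty. Apply Proposition~\ref{p:shrink} to
  $A$, then to the resulting subclass, and so on,
  $\lceil28\ln(L\ln(32)/d)\rceil$ times in total. The union $s$ of the
  samples obtained has $O(d\log(2L/d))$ examples. The class $B=A[s]$ is
  nonempty, and $\Psi(B)\le d$ by~\eqref{eq:range}.

  As long as $B$ has at least two concepts, choose a point $x$ on which
  they do not all agree and a label $y$ such that $(x,y)$ is light for
  $(B,0)$. Add $(x,y)$ to $s$ and replace $B$ by $B[x,y]$, which is
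  nonempty. By Lemma~\ref{l:volume}(iv), this divides the volume by at
  least $2\theta$, and $\ln(2\theta)=\ln2-1/32>1/2$. Since $\Psi$ stays
  nonnegative, there are at most $2d$ such steps. At the end $A[s]$
  consists of one concept, so $s$ is a teaching set in $A$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:shrink}]
  Let $D=\Ldim(A)$. If $D=0$, then $\Psi(A)=0$ and the empty sample
  works. So let $D\ge1$ and take a perfect mistake tree of depth $D$ for
  $A$. Walk from the root to a leaf, starting with $\lambda=0$. At a node
  carrying $x$, follow an edge whose example $(x,y)$ is light for
  $(A,\lambda)$, and add $\frac12\mathbf 1_{x,y}$ to $\lambda$. The
  examples on the branch form a sample $\sigma$ of size $D$, and the
  concept at the leaf belongs to $A[\sigma]$. For $\gamma=1/2$ we have
  $\gamma/2-\gamma^2/4=3/16$, so by Lemma~\ref{l:light} the final
  weighting satisfies
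  \begin{equation}\label{eq:branch}
    \vol_\lambda(A)\le e^{-3D/16}\vol_0(A).
  \end{equation}

  Apply Theorem~\ref{t:approx} to the error sets of $\sigma$, with the
  uniform distribution and $\eta=1/8$. We get a sample
  $s\subseteq\sigma$ of size at most $\lceil64Kd\rceil$ that meets every
  error set with more than $D/8$ elements. The class $A[s]$ contains
  $A[\sigma]$, so it is nonempty. Every $c\in A[s]$ errs on at most
  $D/8$ examples of $\sigma$, and thus $\lambda(c)\le D/16$. By
  Lemma~\ref{l:volume}(ii) and (iii), and by~\eqref{eq:branch},
  \begin{equation*}
    \vol_0(A[s])\le e^{D/16}\vol_\lambda(A[s])\le e^{D/16}\vol_\lambda(A)
    \le e^{-D/8}\vol_0(A).
  \end{equation*}
  Therefore $\Psi(A[s])\le\Psi(A)-D/8$. By~\eqref{eq:range} we have
  $D/8\ge\Psi(A)/(8\ln32)\ge\Psi(A)/28$, and the proposition follows.
\end{proof}

\begin{corollary}\label{c:teaching}
  Every class $C$ of VC dimension $d\ge1$ on $n$ points, and in
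  particular every maximum class, satisfies
  $\RTD(C)=O(d\log\log(4n/d))$.
\end{corollary}

\begin{proof}
  By the Sauer-Shelah-Perles Lemma, $\lvert C\rvert\le(en/d)^d$. Hence
  $\Ldim(C)\le d\log(4n/d)$, and Theorem~\ref{t:teaching} applies.
\end{proof}

\section{Compression Schemes}\label{s:compression}

In this section, we prove our second main result. A teacher may choose
the labels and so can always follow light examples. A compressor must
keep the labels that it is given, so it may be unable to make the volume
small. Instead, it looks for a weighting whose volume the sample can
hardly decrease any further.

\begin{theorem}\label{t:compression}
  Let $1\le d\le L$ be integers and let $C$ be a nonempty class with
  $\vcdim(C)\le d$ and $\Ldim(C)\le L$. Let $0<\gamma\le1/2$ and
  \begin{equation*}
    r=\Bigl\lceil\log\Bigl(\frac Ld\ln\frac{8}{\gamma^2}\Bigr)\Bigr\rceil .
  \end{equation*}
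  Then the samples of margin $\gamma$ admit a compression scheme with
  $k=O(dr^3/\gamma^2)$ examples and $O(k\log r)$ bits. In particular,
  the realizable samples admit a scheme with $O(d\ell^3)$ examples and
  $O(d\ell^3\log2\ell)$ bits, where $\ell=\log(2L/d)$.
\end{theorem}

Note that $r\ge2$, since $\ln(8/\gamma^2)\ge\ln32>3$. Write
$\Phi(\lambda)=\ln\vol_\lambda(C)$. By Lemma~\ref{l:volume}(i), (ii),
and (v), $\Phi$ is finite and
\begin{equation}\label{eq:lip}
  \lvert\Phi(\lambda)-\Phi(\lambda')\rvert\le
  \sup_{c\in C}\lvert\lambda(c)-\lambda'(c)\rvert .
\end{equation}
Given a sample $s$, we say that a weighting $\lambda$ is
\emph{$(\delta,G)$-saturated} if
\begin{equation}\label{eq:sat}
  \Phi(\lambda+\mu)\ge\Phi(\lambda)-\delta\lvert\mu\rvert-G
  \qquad\text{for every weighting $\mu$ supported on }s.
\end{equation}
The main step is that $G$ can be halved at the price of a small
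increase in $\delta$, using a number of examples that does not depend
on $G$.

\begin{proposition}\label{p:halve}
  Let $\delta\ge0$ and $G,\Delta>0$ with $\delta+\Delta\le1/2$, and let
  $N\ge32Kd/\Delta^2$ be an integer. If $\lambda$ is
  $(\delta,G)$-saturated, then there is a multiset $M$ of at most $N$
  examples of $s$ such that $\lambda+\frac{G}{\Delta N}M$ is
  $(\delta+\Delta,G/2)$-saturated.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:compression}]
  For $0\le j\le r$ set
  \begin{equation*}
    \Delta=\frac{\gamma}{2r},\qquad
    N=\Bigl\lceil\frac{32Kd}{\Delta^2}\Bigr\rceil,\qquad
    \delta_j=\frac12-\gamma+j\Delta,\qquad
    G_j=2^{-j}L\ln\frac{8}{\gamma^2}.
  \end{equation*}
  These numbers do not depend on the sample. Observe that
  $\delta_r=(1-\gamma)/2$, that $G_r\le d$, and that
  $N\ge4d/\gamma^2$. To each weighting $\lambda$ associate the function
  $h_\lambda:U\to\{0,1\}$ given by
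  \begin{equation*}
    h_\lambda(x)=1\quad\Longleftrightarrow\quad
    \vol_\lambda(C[x,1])>\vol_\lambda(C[x,0]).
  \end{equation*}
  Every example on which $h_\lambda$ errs is light for $(C,\lambda)$.

  Let $s$ be a sample of margin $\gamma$. For any weighting $\mu$
  supported on $s$, some concept has loss at most
  $\delta_0\lvert\mu\rvert$, so $\Phi(\mu)\ge-\delta_0\lvert\mu\rvert$
  by Lemma~\ref{l:volume}(i). Moreover $\Phi(0)\le G_0$ by
  Lemma~\ref{l:volume}(v). Hence the zero weighting is
  $(\delta_0,G_0)$-saturated. Applying Proposition~\ref{p:halve} $r$
  times, we obtain multisets $M_1,\ldots,M_r$, each of at most $N$
  examples of $s$, such that
  \begin{equation*}
    \lambda^*=\sum_{j=1}^{r}\frac{G_{j-1}}{\Delta N}\,M_j
  \end{equation*}
  is $(\delta_r,G_r)$-saturated.

  Now start with an empty multiset $M_0$. As long as
  $h_{\lambda^*+\gamma M_0}$ errs on some example of $s$, add one copy of
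  such an example to $M_0$. After $t$ additions, Lemma~\ref{l:light}
  and~\eqref{eq:sat} give
  \begin{equation*}
    t\Bigl(\frac\gamma2-\frac{\gamma^2}{4}\Bigr)
    \le\Phi(\lambda^*)-\Phi(\lambda^*+\gamma M_0)
    \le\delta_r\gamma t+G_r
    \le t\Bigl(\frac\gamma2-\frac{\gamma^2}{2}\Bigr)+d .
  \end{equation*}
  Thus $t\le4d/\gamma^2\le N$. The process therefore stops with
  $\lvert M_0\rvert\le N$, and then $h_{\lambda^*+\gamma M_0}$ errs on
  no example of $s$.

  The compressor keeps the set $s'$ of examples occurring in
  $M_0,\ldots,M_r$. It has at most $k=(r+1)N=O(dr^3/\gamma^2)$ elements.
  The number of multisets of at most $N$ elements of $s'$ is at most
  $\binom{k+N}{N}\le(e(r+2))^N$, and the order on $U$ gives a canonical
  enumeration of them. So $M_0,\ldots,M_r$ can be specified, given $s'$,
  by $(r+1)\lceil N\log(e(r+2))\rceil=O(k\log r)$ bits. The
  reconstructor recovers these multisets and outputs
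  $h_{\lambda^*+\gamma M_0}$. The assertion about realizable samples is
  the case $\gamma=1/2$, in which $r=O(\ell)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:halve}]
  We first find an optimal weighting and bound its mass, and then we
  replace it by a sparse one. For weightings $\mu$ supported on $s$,
  define
  \begin{equation*}
    f(\mu)=\Phi(\lambda+\mu)+(\delta+\Delta)\lvert\mu\rvert .
  \end{equation*}
  By~\eqref{eq:lip}, $f$ is continuous on $[0,\infty)^s$. Since
  $\lambda$ is $(\delta,G)$-saturated,
  $f(\mu)\ge f(0)-G+\Delta\lvert\mu\rvert$. Hence $f(\mu)>f(0)$ whenever
  $\lvert\mu\rvert>m:=G/\Delta$. Consequently, $f$ attains its minimum
  at some $\mu^*$ with $\lvert\mu^*\rvert\le m$.

  Let $Z=s\cup\{*\}$, where $*$ is a new element. Let $p$ be the
  probability distribution on $Z$ that equals $\mu^*/m$ on $s$ and puts
  the remaining mass on $*$. Let $\mathcal E$ consist of the error sets
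  $E_c$, $c\in C$, together with the set $s$. Its VC dimension is at most
  $d+1\le2d$. Indeed, if $\mathcal E$ shatters a nonempty set $Y$, then
  the error sets alone miss at most one subset of $Y$, so they shatter
  $Y$ with any one element removed.

  Apply Theorem~\ref{t:approx} to $\mathcal E$ and $p$ with
  $\eta=\Delta/4$, which is allowed since $N\ge2Kd/\eta^2$. Let $M$ be
  the multiset of those $z_i$ that lie in $s$, and let
  $\nu=\frac mN M=\frac{G}{\Delta N}M$. As $m\eta=G/4$, we have
  \begin{equation*}
    \lvert\nu(c)-\mu^*(c)\rvert\le\frac G4\quad\text{for all }c\in C,
    \qquad\text{and}\qquad
    \bigl\lvert\,\lvert\nu\rvert-\lvert\mu^*\rvert\,\bigr\rvert\le\frac G4 .
  \end{equation*}
  By~\eqref{eq:lip} and because $\delta+\Delta\le1/2$, this gives
  $f(\nu)\le f(\mu^*)+G/4+G/8$. For every weighting $\mu$ supported on
  $s$, the minimality of $\mu^*$ now yields
  \begin{equation*}
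    f(\nu+\mu)\ge f(\mu^*)\ge f(\nu)-G/2 .
  \end{equation*}
  After subtracting $(\delta+\Delta)(\lvert\nu\rvert+\lvert\mu\rvert)$
  from both ends, this reads
  \begin{equation*}
    \Phi(\lambda+\nu+\mu)\ge
    \Phi(\lambda+\nu)-(\delta+\Delta)\lvert\mu\rvert-G/2 .
  \end{equation*}
  Thus $\lambda+\nu$ is $(\delta+\Delta,G/2)$-saturated.
\end{proof}

\begin{remark}\label{r:pool}
  The scheme of Cai et al.~\cite{Cai} has two parts. It first uses
  $O(d^2\log^2d)$ unlabeled examples to describe a finite subclass
  $P\subseteq C$ for which the sample has margin $1/4$. It then uses
  $O(\log\lvert P\rvert)$ labeled examples to describe a correct vote.
  By Theorem~\ref{t:compression}, the second part costs only
  $d(\log d)^{O(1)}$ examples and bits as long as $\Ldim(P)$ is
  quasi-polynomial in $d$, even if $P$ is infinite. To obtain compression
  of size $d(\log d)^{O(1)}$ for all classes, it would therefore suffice
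  to describe such a subclass within the same budget. We do not know how
  to do this.
\end{remark}

\begin{remark}
  The dependence on $L$ is not tight for every class. Thresholds on $n$
  points have Littlestone dimension about $\log n$, yet one example
  suffices both for recursive teaching and for compression. In our
  proofs, $L$ enters only through the initial bound on the volume in
  Lemma~\ref{l:volume}(v), which determines the number of rounds.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BPS}
S.~Ben-David, D.~P\'al, and S.~Shalev-Shwartz.
Agnostic online learning. In \emph{COLT}, 2009.

\bibitem{Cai}
Y.~Cai, V.~Gupta, Y.~Jiang, C.~Liaw, A.~Mehta, S.~Moran, G.~Velegkas,
D.~Wang, and M.~K. Warmuth.
Near-quadratic sample compression for all VC classes.
arXiv:2611.25011, 2026.

\bibitem{CFHW}
N.~Cesa-Bianchi, Y.~Freund, D.~P. Helmbold, and M.~K. Warmuth.
On-line prediction and conversion strategies.
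\emph{Mach. Learn.}, 25:71--110, 1996.

\bibitem{CCMW}
J.~Chalopin, V.~Chepoi, S.~Moran, and M.~K. Warmuth.
Unlabeled sample compression schemes and corner peelings for ample and
maximum classes. \emph{J. Comput. Syst. Sci.}, 127:1--28, 2022.
arXiv:1812.02099.

\bibitem{ChChTa}
X.~Chen, Y.~Cheng, and B.~Tang.
On the recursive teaching dimension of VC classes.
In \emph{NeurIPS}, 2016.

\bibitem{Chernikov}
A.~Chernikov.
Proper sample compression schemes for VC classes.
arXiv:2611.40502, 2026.

\bibitem{DoFaSiZi}
T.~Doliwa, G.~Fan, H.~U. Simon, and S.~Zilles.
Recursive teaching dimension, VC-dimension and sample compression.
\emph{J. Mach. Learn. Res.}, 15:3107--3131, 2014.

\bibitem{FHMM}
Y.~Filmus, S.~Hanneke, I.~Mehalel, and S.~Moran.
Optimal prediction using expert advice and randomized Littlestone
dimension. In \emph{COLT}, 2023.

\bibitem{FlWa}
S.~Floyd and M.~K. Warmuth.
Sample compression, learnability, and the Vapnik-Chervonenkis dimension.
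\emph{Mach. Learn.}, 21:269--304, 1995.

\bibitem{GGKM}
B.~Ghazi, N.~Golowich, R.~Kumar, and P.~Manurangsi.
Sample-efficient proper PAC learning with approximate differential
privacy. In \emph{STOC}, 2021.

\bibitem{HWLW}
L.~Hu, R.~Wu, T.~Li, and L.~Wang.
Quadratic upper bound for recursive teaching dimension of finite VC
classes. In \emph{COLT}, 2017. arXiv:1702.05677.

\bibitem{LLS}
Y.~Li, P.~M. Long, and A.~Srinivasan.
Improved bounds on the sample complexity of learning.
\emph{J. Comput. Syst. Sci.}, 62:516--527, 2001.

\bibitem{Li}
N.~Littlestone.
Learning quickly when irrelevant attributes abound: A new
linear-threshold algorithm. \emph{Mach. Learn.}, 2:285--318, 1988.

\bibitem{LiWa}
N.~Littlestone and M.~K. Warmuth.
Relating data compression and learnability. Manuscript, 1986.

\bibitem{LiWa94}
N.~Littlestone and M.~K. Warmuth.
The weighted majority algorithm.
\emph{Inform. Comput.}, 108:212--261, 1994.

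\bibitem{MSWY}
S.~Moran, A.~Shpilka, A.~Wigderson, and A.~Yehudayoff.
Teaching and compressing for low VC-dimension.
arXiv:1502.06187, 2015.

\bibitem{MoWa}
S.~Moran and M.~K. Warmuth.
Labeled compression schemes for extremal classes. In \emph{ALT}, 2016.

\bibitem{MoYe}
S.~Moran and A.~Yehudayoff.
Sample compression schemes for VC classes.
\emph{J. ACM}, 63(3):21, 2016.

\bibitem{Sauer}
N.~Sauer.
On the density of families of sets.
\emph{J. Combin. Theory Ser. A}, 13:145--147, 1972.

\bibitem{Shelah}
S.~Shelah.
A combinatorial problem; stability and order for models and theories in
infinitary languages. \emph{Pacific J. Math.}, 41:247--261, 1972.

\bibitem{SiZi}
H.~U. Simon and S.~Zilles.
Open problem: Recursive teaching dimension versus VC dimension.
In \emph{COLT}, 2015.

\bibitem{Tal}
M.~Talagrand.
Sharper bounds for Gaussian and empirical processes.
\emph{Ann. Probab.}, 22:28--76, 1994.

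\bibitem{VaCh}
V.~N. Vapnik and A.~Ya. Chervonenkis.
On the uniform convergence of relative frequencies of events to their
probabilities. \emph{Theory Probab. Appl.}, 16:264--280, 1971.

\bibitem{ZLHZ}
S.~Zilles, S.~Lange, R.~Holte, and M.~Zinkevich.
Models of cooperative teaching and learning.
\emph{J. Mach. Learn. Res.}, 12:349--384, 2011.

\end{thebibliography}

\end{document}
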